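\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{geometry}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem*{notations}{Notations}

\allowdisplaybreaks[4]

\begin{document}

\title{Sharp Deceleration Law and Asymptotic Behavior\\ for the Steady Prandtl System}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how fast an outer flow can slow down without separating a steady laminar boundary layer. For an arbitrary positive outer velocity $U$, a solution of the Prandtl system without velocity overshoot can stay attached only if $U(x)\geq c\,x^{m_*}$, where $m_*=-0.0904\ldots$ is the exponent of the Falkner--Skan flow with zero wall shear. The constant does not depend on the inflow profile, and the zero-shear flow is the exact extremal. The proof compares integrals of a concave function of the head loss, and it rests on a convexity property of the zero-shear profile. For wedge flows $U=(1+x)^m$, we show that global attached solutions exist if and only if $m\geq m_*$. For every $m>m_*$, all such solutions with localized data converge to the Falkner--Skan profile, and we find the optimal rate.
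\end{abstract}

\section{Introduction}

We study the steady Prandtl system
\begin{equation}\label{prandtl}
\begin{gathered}
uu_x+vu_y-u_{yy}=UU',\qquad u_x+v_y=0,\\
u(0,y)=u_0(y),\qquad u(x,0)=v(x,0)=0,\qquad u(x,y)\to U(x)\quad\text{as } y\to\infty,
\end{gathered}
\end{equation}
for $x>0$, $y>0$. The outer velocity $U\in C^2([0,\infty))$ is positive. The pressure gradient $-UU'$ is called adverse where $U$ decreases. Throughout the paper the inflow has no overshoot:
\begin{equation}\label{over}
0\leq u_0(y)\leq U(0).
\end{equation}
Every increasing profile has this property.

A classical solution on $[0,X)\times[0,\infty)$ is called \emph{attached} if the following holds on each strip $[0,X']\times[0,\infty)$ with $X'<X$. The functions $u,u_y,u_{yy}$ are bounded and continuous, $u_x,v,v_y$ are continuous, $u\to U$ uniformly as $y\to\infty$, and
\[
u(x,y)>0\quad\text{for } y>0,\qquad u_y(x,0)>0.
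\]
This is the class of Oleinik's existence theorem \cite[Theorem 2.1.1]{OS}.

\begin{theorem}[Oleinik]\label{oleinik}
Let $u_0\in C_b^{2,\alpha}([0,\infty))$, $0<\alpha<1$, be positive for $y>0$ and satisfy
\[
u_0(0)=0,\quad u_0'(0)>0,\quad u_0(\infty)=U(0),\quad u_0''(y)+U(0)U'(0)=O(y^2)\ \text{ as } y\to0.
\]
Then \eqref{prandtl} has an attached solution on some interval $[0,X)$. If $U'\geq0$, one can take $X=\infty$.
\end{theorem}

In the von Mises variables $x$ and $Y=\int_0^yu(x,y')\,dy'$, the \emph{head loss} $\Theta=U^2-u^2$ satisfies
\begin{equation}\label{head}
\Theta_x=\sqrt{U^2-\Theta}\;\Theta_{YY},\qquad \Theta(x,0)=U(x)^2,\qquad \Theta(x,\infty)=0.
\end{equation}

Power-law outer flows $U\propto x^m$ have the self-similar solutions of Falkner and Skan \cite{FS}. Their profiles solve
\begin{equation}\label{FS}
f'''+ff''+\beta(1-f'^2)=0,\qquad f(0)=f'(0)=0,\qquad f'(\infty)=1,\qquad \beta=\frac{2m}{m+1}.
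\end{equation}
Hartree \cite{Ha} found that the physical branch $f_\beta$ ends at $\beta_*=-0.1988\ldots$, where the wall shear $f''(0)$ vanishes. The precise facts are recalled in Lemma \ref{profile}. We set
\[
b=-\beta_*>0,\qquad m_*=-\frac{b}{2+b}=-0.0904\ldots,
\]
and we define the head loss profiles by
\[
G_\beta\big(f_\beta(\eta)\big)=1-f_\beta'(\eta)^2,\qquad G_*=G_{\beta_*}.
\]
For any $V_0,\delta_0>0$, the functions
\begin{equation}\label{V}
V(x)=V_0\Big(1+\frac{(2+b)V_0x}{\delta_0^2}\Big)^{m_*},\qquad \delta(x)=\delta_0\Big(1+\frac{(2+b)V_0x}{\delta_0^2}\Big)^{\frac1{2+b}}
\end{equation}
give a solution $\Theta=V^2G_*(Y/\delta)$ of \eqref{head} with outer flow $V$. Its wall shear is zero for every $x$.

This paper asks which outer flows can carry an attached layer, and what such a layer looks like far downstream. We recall what is known.

For $m\geq0$, Serrin \cite{Se} proved that solutions approach the Falkner--Skan profile; see also Peletier \cite{Pe}. In the pressure-free case, Iyer \cite{I1} and Wang and Zhang \cite{WZ} obtained decay rates. The optimal rate $x^{-1}$ was found by Jia, Lei and Yuan \cite{JLY}. Gao and Zhao \cite{GZ} derived this rate, together with sharp derivative estimates, from the principal eigenfunction of the linearized operator, and they proposed the same approach for $m>0$. For small perturbations with $m\geq 0$, Iyer \cite{I2} proved decay estimates and asked for the sharp rates. Layers with suction were recently treated by Li and Wang \cite{LW}.

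Under an adverse pressure gradient, the rigorous theory has concentrated on the occurrence and the local structure of separation. Early results are in \cite{OS,MS}. Dalibard and Masmoudi \cite{DM} justified Goldstein's square-root law for prepared data. Shen, Wang and Zhang \cite{SWZ} proved separation for a large class of data when the pressure gradient is bounded below by a positive constant. Duong, Ghoul, Iyer and Maekawa \cite{DGIM} constructed a countable family of separation laws for a constant gradient. These works do not locate the border between the outer flows that force separation and those that do not.

That question is an old one in aerodynamics. Using an approximate integral method, Prandtl \cite{Pr} estimated that $U$ cannot fall faster than about $x^{-0.1}$; see also \cite{Sch}. Stratford \cite{St} put forward the principle that the fastest pressure rise is obtained by holding the wall shear at zero, and this principle is used in the design of high-lift airfoils \cite{Sm}. The end of the branch at $\beta_*$ proves neither assertion. It concerns only self-similar solutions, whereas a general outer flow may alternate between strong deceleration, rest and acceleration. To our knowledge, no sharp bound for general outer flows has been proved.

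We prove the sharp form of Prandtl's law and the optimality of the self-similar zero-shear flow. We then determine the downstream behavior of wedge flows for all $m>m_*$.

\paragraph{General Outer Flow Case:}

\begin{theorem}\label{law}
There is an absolute constant $c_*>0$ with the following property. For every outer flow $U$ and every attached solution of \eqref{prandtl}--\eqref{over} on $[0,X)$,
\begin{equation}\label{lawineq}
U(x)\geq c_*\Big(\min_{[0,\ell]}U\Big)\Big(\frac{x}{\ell}\Big)^{m_*}\qquad\text{for all } 0<\ell\leq x<X.
\end{equation}
In particular, if $\liminf_{x\to\infty}x^{-m_*}U(x)=0$, then every solution ceases to be attached within a finite distance that depends only on $U$.
\end{theorem}

No monotonicity, concavity, smallness or decay rate is required of $u_0$, and $U'$ may change sign arbitrarily often. For smooth $U$ and smooth increasing data, loss of attachment means that $\liminf u_y(x,0)=0$ at the end of the interval of existence (Lemma \ref{cont}). Theorem \ref{law} follows from an exact inequality.

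\begin{theorem}\label{extremal}
Consider an attached solution on $[0,X)$ with an arbitrary outer flow $U$. Suppose that for some $V_0,\delta_0>0$,
\begin{equation}\label{thick}
\Theta(0,Y)\geq V_0^2\,G_*(Y/\delta_0)\qquad\text{for all } Y\geq0.
\end{equation}
Then, with $V$ given by \eqref{V},
\[
U(x)>V(x)\qquad\text{for all } 0\leq x<X.
\]
\end{theorem}

\paragraph{Wedge Flow Case:}
Let $U=(1+x)^m$. For $m>-1$ we put
\begin{equation}\label{wedge}
\delta(x)=\sqrt{\frac{2}{m+1}}\,(1+x)^{\frac{m+1}{2}},\qquad \eta=\frac{U(x)\,y}{\delta(x)},
\end{equation}
so that $u=Uf_\beta'(\eta)$ is the Falkner--Skan solution. We call $u_0$ \emph{regular} if it is increasing, is smooth with bounded derivatives, and satisfies the hypotheses of Theorem \ref{oleinik}.

\begin{theorem}\label{threshold}
For $U=(1+x)^m$, the problem \eqref{prandtl}--\eqref{over} has a solution attached on $[0,\infty)$ for some datum if and only if $m\geq m_*$. If $m_*\leq m<0$, every regular datum with
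\begin{equation}\label{thin}
\Theta(0,Y)<G_*\big(Y/\delta(0)\big)\qquad\text{for all } Y>0
\end{equation}
generates such a solution.
\end{theorem}

For $m>m_*$, let $f=f_\beta$ and $p=f''^2\exp(\int_0^\eta f)$, and define
\begin{equation}\label{lambda}
\lambda=1+\inf\left\{\frac{\int_0^\infty (p/f')\,\chi_\eta^2\,d\eta}{\int_0^\infty p\,\chi^2\,d\eta}\ :\ 0\not\equiv\chi\in C_c^\infty(0,\infty)\right\}.
\end{equation}
This is the principal eigenvalue of the linearized problem, whose spectrum was studied formally and numerically by Chen and Libby \cite{CL}.

\begin{theorem}\label{rate}
Let $U=(1+x)^m$ with $m>m_*$. Let $u$ be any solution of \eqref{prandtl}--\eqref{over} that is attached on $[0,\infty)$, and assume
\[
1-u_0(y)\lesssim(1+y)^{-k_0}\qquad\text{for some } k_0>\max\{1,\lambda-2\beta\}.
\]
Then
\begin{equation}\label{rateineq}
\Big\|\frac{u}{U}-f_\beta'(\eta)\Big\|_{L^\infty_y}+\Big|\frac{\delta\,u_y(x,0)}{U^2}-f_\beta''(0)\Big|\lesssim(1+x)^{-\frac{(m+1)\lambda}{2}}.
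\end{equation}
For every $m>m_*$ there are such solutions for which each of the two terms is also bounded below by a positive multiple of the right-hand side.
\end{theorem}

Thus Serrin's theorem persists in the adverse range $m_*<m<0$ as an alternative: a localized layer either separates or becomes self-similar. For $m>0$, Theorem \ref{rate} gives, for large data, the sharp velocity rate asked for in \cite{GZ,I2}. For $m=0$ we have $\lambda=2$, and we recover the rate of \cite{JLY,GZ}.

\paragraph{Optimality Demonstration:}

\begin{example}\label{example}
Theorem \ref{threshold} with $m=m_*$ shows that the exponent in \eqref{lawineq} cannot be increased. The bound in Theorem \ref{extremal} cannot be improved by any constant factor $\mu>1$ either. Take $V_0=1/\mu$ and $\delta_0^2=(2+b)/\mu$, so that $U=(1+x)^{m_*}$ equals $\mu V$. Choose a regular datum with $\Theta(0,Y)=G_*(Y/\delta_0)$ outside a small neighborhood of the wall. Inside this neighborhood, continue it with positive wall shear so that \eqref{thin} holds. This is possible because $\delta_0<\sqrt{2+b}$, and $\sqrt{2+b}$ is the value of $\delta(0)$ in \eqref{wedge}. Then \eqref{thick} holds, and the solution is attached for all $x$ with $U\equiv\mu V$.
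\end{example}

We now describe the main idea. To prove Theorem \ref{extremal}, one would like to propagate the pointwise inequality $\Theta\geq V^2G_*(Y/\delta)$. This argument breaks down. When $U>V$, the diffusivity in \eqref{head} is larger than that of the zero-shear flow. Since $G_*$ is concave near the wall, the extra diffusion has the wrong sign there.

Instead, with $\psi=Y/\delta$ and $g=\Theta/V^2$, we propagate the weaker order
\begin{equation}\label{order}
\int_0^\psi F(g)\,d\psi'\geq\int_0^\psi F(G_*)\,d\psi'\qquad\text{for all }\psi>0,
\end{equation}
where $F$ is increasing and concave. As $\psi\to0$, this order still controls $U/V$. The pressure gradient does not appear in the evolution of either integral. At a contact point, the viscous dissipation between the wall and that point is bounded below by the inequality of arithmetic and geometric means. We choose $F$ so that the zero-shear flow gives equality. The additional dissipation produced by $U>V$ then outweighs the additional flux through the contact point. The required properties of $F$ come from the fact that $f''^2/f'$ is a convex function of $f'^2$ for the zero-shear profile. No numerical information on this profile is used.

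The order \eqref{order} is a weighted version of the comparison of mass concentrations, a classical tool for diffusion equations \cite{Ta,Va}. In the proof of Theorem \ref{rate}, the use of Falkner--Skan profiles as barriers goes back to \cite{Se}, and the final barrier built on the principal eigenfunction follows the idea of \cite{GZ}.

\begin{remark}
We do not treat data with overshoot, estimates for higher derivatives, or convergence at the endpoint $m=m_*$.
\end{remark}

Section 2 collects preliminary lemmas. Section 3 constructs $F$ and proves Theorems \ref{law} and \ref{extremal}. Sections 4 and 5 prove Theorems \ref{threshold} and \ref{rate}. The principal eigenvalue is analyzed in Appendix \ref{app}.

\begin{notations}
We write $A\lesssim B$ if $A\leq CB$ for a constant $C$, and $A\sim B$ if $A\lesssim B\lesssim A$. In Section 3 the implied constants are absolute. Elsewhere they may depend on $U$ and on the solution, and in Section 2 also on the compact interval of $x$ under consideration.
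\end{notations}

\section{Preliminary}

The following facts are classical; see \cite{IK}, \cite[Chapter XIV]{Har} and \cite{Has}.

\begin{lemma}\label{profile}
There is a number $\beta_*<0$ such that, for each $\beta\geq\beta_*$, the problem \eqref{FS} has a solution $f=f_\beta$ with $0<f'<1$ and $f''>0$ on $(0,\infty)$, and with
\[
1-f'\sim\eta^{-1-2\beta}e^{-\eta^2/2-c_\beta\eta},\qquad \frac{f''}{\eta(1-f')}\to1\qquad\text{as }\eta\to\infty,
\]
for a constant $c_\beta$. Moreover, $f_\beta''(0)>0$ for $\beta>\beta_*$, and $f_{\beta_*}''(0)=0$.
\end{lemma}

At $\psi=f(\eta)$, the function $G=G_\beta$ satisfies $G'=-2f''$ and $\sqrt{1-G}\,G''=-2f'''$. Hence
\begin{equation}\label{Geq}
\sqrt{1-G}\,G''+\psi G'-2\beta G=0,\qquad G(0)=1.
\end{equation}
It is strictly decreasing, and $G+|G'|\lesssim e^{-\psi^2/4}$. For large $\psi$ we have $|G'|\sim\psi G$ and $0<G''\lesssim\psi|G'|$. If $\beta>\beta_*$, then $1-G\sim\min\{\psi,1\}$. For the critical profile, $G_*'(0)=0$, and $G_*''<0$ for small $\psi>0$ because $f'''(0)=b$.

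Let $V$ and $\delta$ be positive functions with $\delta\delta'=V$ and $V/V(0)=(\delta/\delta(0))^\beta$. The pair \eqref{V} is of this form with $\beta=-b$. So is the pair $V=U$, $\delta$ in \eqref{wedge}. We use the modified von Mises variables
\begin{equation}\label{mvm}
\xi=\ln\frac{\delta(x)}{\delta(0)},\qquad \psi=\frac{Y}{\delta(x)},\qquad g=\frac{\Theta}{V^2},\qquad P(\xi)=\frac{U^2}{V^2}.
\end{equation}
They transform \eqref{head} into
\begin{equation}\label{geq}
g_\xi=\sqrt{P-g}\;g_{\psi\psi}+\psi g_\psi-2\beta g,\qquad g(\xi,0)=P(\xi).
\end{equation}
Recall that $\Theta_Y=-2u_y$ and $u\,\Theta_{YY}=-2u_{yy}$. For an attached solution, on compact intervals of $\xi$, the functions $g$, $g_\psi$ and $\sqrt{P-g}\,g_{\psi\psi}$ are therefore bounded and continuous up to $\psi=0$. Also $g\to0$ uniformly as $\psi\to\infty$, and
\begin{equation}\label{att}
g_\psi(\xi,0)<0,\qquad P-g\sim\min\{\psi,1\}.
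\end{equation}

The next lemma shows that the wall creates a definite amount of head loss, whatever the inflow.

\begin{lemma}\label{erfc}
Consider an attached solution of \eqref{prandtl}--\eqref{over} on $[0,X)$. Let $0<\ell<X$ and $U_0=\min_{[0,\ell]}U$. Then
\[
\Theta(x,Y)\geq B(x,Y):=\frac{U_0^2}{2}\operatorname{erfc}\Big(\frac{Y}{\sqrt{2U_0x}}\Big)>0\qquad\text{for }0<x\leq\ell.
\]
\end{lemma}

\begin{proof}
We have $B_x=\frac12U_0B_{YY}$, $B_{YY}\geq0$ and $B\leq U_0^2/2$. For $\varepsilon>0$, let
\[
Z=\Theta(x,Y)-B(x,Y+\varepsilon)+\varepsilon x.
\]
Then $Z\geq0$ at $x=0$, at $Y=0$, and in the limit $Y\to\infty$. At a negative minimum of $Z$ we would have $\Theta<U_0^2/2$, hence $u>U_0/2$, and
\[
0\geq Z_x=u\,\Theta_{YY}-\tfrac12U_0B_{YY}+\varepsilon\geq(u-\tfrac12U_0)B_{YY}+\varepsilon>0.
\]
So $Z\geq0$, and we let $\varepsilon\to0$.
\end{proof}

For wedge flows we take $V=U$. Then $P\equiv1$, and \eqref{geq} reads $\mathcal N(g)=0$, where
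\[
\mathcal N(H)=H_\xi-\sqrt{1-H}\,H_{\psi\psi}-\psi H_\psi+2\beta H.
\]

\begin{lemma}\label{comp}
Let $g$ be an attached solution with $P\equiv1$. Let
\[
\Omega=\{\xi_0<\xi\leq\xi_1,\ s(\xi)<\psi<\psi_1\},
\]
where $s\geq0$ is continuous and $\psi_1\leq\infty$. Let $H\leq1$ be continuous on $\overline\Omega$ and $C^{1,2}$ in $\Omega$, with $H\to0$ uniformly as $\psi\to\infty$ if $\psi_1=\infty$.
\begin{enumerate}[(i)]
\item If $\mathcal N(H)\geq0$, and $g\leq H$ on the parabolic boundary, then $g\leq H$ in $\Omega$.
\item If $\mathcal N(H)\leq0$ and $1-H\gtrsim\min\{\psi,1\}$, and $g\geq H$ on the parabolic boundary, then $g\geq H$ in $\Omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\varphi=g-H$ in case (i) and $\varphi=H-g$ in case (ii). Then
\[
\varphi_\xi\leq\sqrt{1-H}\,\varphi_{\psi\psi}+\psi\varphi_\psi+c\,\varphi,\qquad c=-2\beta-\frac{g_{\psi\psi}}{\sqrt{1-g}+\sqrt{1-H}}.
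\]
By \eqref{att}, $|c|\lesssim1+1/\psi$. In both cases $1-H\gtrsim\min\{\psi,1\}$ on the set $\{\varphi>0\}$.

Let $\vartheta\geq1$ be smooth on $(0,\infty)$, equal to $1+\psi^{1/4}$ for $\psi\leq1$ and constant for $\psi\geq2$. On $\{\varphi>0\}$ and for $\psi\leq1$, we have $-\sqrt{1-H}\,\vartheta''\gtrsim\psi^{-5/4}$, which dominates $c\vartheta$ near $\psi=0$. Hence, for some constant $K$,
\[
\sqrt{1-H}\,\vartheta''+\psi\vartheta'+c\vartheta<K\vartheta\qquad\text{on }\{\varphi>0\}.
\]
It follows that $e^{-K\xi}\varphi/\vartheta$ has no positive maximum in $\Omega$.
\end{proof}

The last lemma is a continuation criterion. Its proof adapts \cite[Section 3.1]{SWZ} to a variable pressure gradient.

\begin{lemma}\label{cont}
Let $U$ be smooth and $u_0$ regular. If the solution is attached on $[0,X)$ with $X<\infty$, and $\inf_{x<X}u_y(x,0)>0$, then it extends as an attached solution beyond $X$.
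\end{lemma}

\begin{proof}
Write $W=u^2$ as a function of $(x,Y)$. We use two known facts; see \cite[Lemma 4]{MS} and \cite[Section 2]{SWZ}. Monotonicity in $Y$ is preserved. Moreover, if $W_Y(x_1,\cdot)\geq k>0$ on $[0,Y_0]$, then the solution continues past $x_1$ for a length that depends only on $k$, $Y_0$, a lower bound for $U$ and an upper bound for $|UU'|$. Since $W_Y=2u_y$, it suffices to bound $u_{yy}$ from below on $[0,X)\times[0,\infty)$.

Let $Q=(U^2)'$ and $\varrho=W_x=2u_{yy}+Q$. Then $\varrho=0$ at $Y=0$, and by interior parabolic regularity
\[
\varrho_x=\sqrt W\,\varrho_{YY}+\frac{\varrho(\varrho-Q)}{2W}+Q'.
\]
Take $K>\sup_{[0,X]}(|Q|+|Q'|)+\sup|\varrho(0,\cdot)|$, and fix $X'<X$ and $\varepsilon>0$. Suppose that $\varrho+K(1+x)+\varepsilon Y$ has a negative minimum on $[0,X']\times[0,\infty)$. At that point $\varrho<-K$, so $\varrho(\varrho-Q)>0$ and $0\geq\varrho_x+K\geq Q'+K>0$, which is impossible. Hence $\varrho\geq-K(1+X)$.
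\end{proof}

\section{Proof of Theorems \ref{law} and \ref{extremal}}

In this section $f=f_{\beta_*}$ and $G=G_*$. Thus
\begin{equation}\label{f}
f'''+ff''=b(1-f'^2),\qquad f''''+ff'''=-(1+2b)f'f'',\qquad f(0)=f'(0)=f''(0)=0.
\end{equation}

\subsection{Convexity of the Zero-shear Profile}

We take $w=f'^2\in[0,1)$ as the independent variable and set
\[
J=\frac{f''^2}{f'},\qquad r=\frac{ff''}{f'^2},\qquad q=\frac{f'f'''}{f''^2},\qquad \kappa=-2\frac{dJ}{dw}.
\]
The initial value problem \eqref{f} is invariant under $f(\eta)\mapsto if(i\eta)$. Hence $f=\frac b6\eta^3(1+O(\eta^4))$, where the last factor is an analytic function of $\eta^4$. It follows that $J,r,q,\kappa$ are smooth functions of $w$ on $[0,1)$, with
\[
J(0)=2b,\qquad r(0)=\tfrac23,\qquad q(0)=\tfrac12.
\]
Also $J>0$ and $r>0$ on $[0,1)$, and $J\to0$ as $w\to1$.

Let $D=2w\frac{d}{dw}=\frac{f'}{f''}\frac{d}{d\eta}$. From \eqref{f} we obtain
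\begin{equation}\label{alg}
\kappa w=J-2f'''=J(1-2q),\qquad \kappa=2r+\frac{J-2b(1-w)}{w}.
\end{equation}
We also have $DJ=-\kappa w$ and $Df'''=-w(1+2b+rq)$. These give
\begin{equation}\label{sys}
Dr=1-(2-q)r,\qquad Dq=\frac wJ\,(q\kappa-1-2b-rq),\qquad D\kappa=2(1+2b+rq)-3\kappa.
\end{equation}

\begin{lemma}\label{convex}
The function $J$ is decreasing and convex on $[0,1)$. Moreover,
\begin{equation}\label{three}
r\leq\frac23,\qquad 0<\kappa\leq2r,\qquad \frac{r(1-w)}{J}\leq2.
\end{equation}
\end{lemma}

\begin{proof}
\textbf{Step 1: Monotonicity.} By \eqref{f}, the function $f'''\exp(\int_0^\eta f)$ is strictly decreasing. Since $f''$ is positive and vanishes at $0$ and at $\infty$, there is $w_1\in(0,1)$ such that $q>0$ on $[0,w_1)$ and $q<0$ on $(w_1,1)$.

On $[w_1,1)$, \eqref{alg} gives $\kappa>0$. On $(0,w_1]$, \eqref{sys} gives $D(w^{3/2}\kappa)>0$, so $\kappa>0$ there too. Hence $J$ decreases, and \eqref{alg} yields $q\leq\frac12$ and $\kappa\leq2r+2b$. Furthermore,
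\[
D\big(w^{3/4}(r-\tfrac23)\big)=w^{3/4}r\,(q-\tfrac12)\leq0,
\]
so $r\leq\frac23$.

\textbf{Step 2: Convexity on $(0,w_1]$.} Here $q(\kappa-r)\leq\frac13+b$, so $Dq<0$ by \eqref{sys}. We use an elementary fact: if $\varphi(0)=0$ and $D\varphi+c\varphi<0$ on $(0,w_1]$ with $c>0$, then $\varphi<0$ there. Both $Dr$ and $D\kappa$ vanish at $w=0$. The identity
\[
D(Dr)+(2-q)Dr=r\,Dq<0
\]
gives $Dr<0$, and therefore $D(rq)<0$. The identity
\begin{equation}\label{DDk}
D(D\kappa)+3D\kappa=2D(rq)
\end{equation}
then gives $D\kappa<0$ on $(0,w_1]$.

\textbf{Step 3: Convexity on $(w_1,1)$.} Suppose that $D\kappa$ has a first zero in this interval. At that point $1+2b+rq=\frac32\kappa$. By \eqref{alg} and \eqref{sys}, $Dq=(1-2q)(q-\frac32)$ there, and
\[
D(rq)=q+2rq-rq^2-\tfrac32r<0,
\]
because $q<0$. By \eqref{DDk}, $D(D\kappa)<0$, which is impossible at a first zero of a function that was negative before. Thus $\kappa$ decreases on $[0,1)$, and $J$ is convex.

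\textbf{Step 4: The remaining bounds.} Since $J$ is convex and tends to $0$ at $w=1$, the quotient $J/(1-w)$ is nonincreasing. In particular $J\leq2b(1-w)$, and \eqref{alg} gives $\kappa\leq2r$.

Let $Z=f(1-f'^2)-2f'f''$. By \eqref{f},
\[
\frac{dZ}{d\eta}=f'(1-w)\Big(1-2b-\frac{2J}{1-w}\Big).
\]
The last factor is nondecreasing, so $dZ/d\eta$ can change sign only from negative to positive. By Lemma \ref{profile}, $Z$ vanishes at $\eta=0$ and at $\eta=\infty$. Hence $Z\leq0$. Since $r(1-w)/J=f(1-f'^2)/(f'f'')$, this is the last inequality in \eqref{three}.
\end{proof}

\subsection{Construction of the Weight}

Put $N(w)=J(w)-b(1-w)$.

\begin{lemma}\label{weight}
There is a smooth nondecreasing function $h$ on $[0,1)$ such that
\begin{equation}\label{heq}
2wJh'+Nh=b,\qquad h(0)=1,\qquad h\sqrt J\leq\sqrt{2b}.
\end{equation}
\end{lemma}

\begin{proof}
At $w=0$ we have $N/(2J)=\frac14$. The equation therefore has the integrating factor $w^{1/4}E(w)$, where
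\[
E(w)=\exp\int_0^w\Big(\frac{N(s)}{2J(s)}-\frac14\Big)\frac{ds}{s}
\]
is smooth and positive on $[0,1)$. The function
\[
h(w)=\frac{b}{2E(w)}\int_0^1t^{-3/4}\,\frac{E(tw)}{J(tw)}\,dt
\]
is a smooth positive solution with $h(0)=1$.

To prove monotonicity, let $R=b-Nh=2wJh'$, so that $R(0)=0$. Suppose that $R<0$ on an interval with $R=0$ at its left endpoint. On this interval $N>0$ and $h'<0$. Since $N$ is convex and tends to $0$ at $w=1$, we have $N'<0$ wherever $N>0$. Thus $R'=-N'h-Nh'>0$ on the interval, a contradiction. Hence $h'\geq0$.

For the upper bound, let $\bar h=\sqrt{2b/J}$. Then
\[
2wJ\bar h'+N\bar h=\sqrt{2b}\,\frac{S}{\sqrt J},\qquad S=N+\frac{\kappa w}{2},
\]
and the right-hand side equals $b$ at $w=0$. Since $S'=b+\frac14D\kappa$, we have
\[
4\sqrt J\,\Big(\frac{S}{\sqrt J}\Big)'=4b+D\kappa+\frac{\kappa S}{J}.
\]
By \eqref{alg},
\[
2rq=r-\frac{r\kappa w}{J},\qquad \frac{\kappa w}{J}\Big(\frac\kappa2-r\Big)=\frac\kappa2-\frac{b\kappa(1-w)}{J}.
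\]
Inserting these and \eqref{sys}, and then using \eqref{three}, we find
\[
4\sqrt J\,\Big(\frac{S}{\sqrt J}\Big)'=2+8b+r-\frac32\kappa-\frac{2b\kappa(1-w)}{J}\geq2+8b-2r-8b>0.
\]
Hence $2wJ\bar h'+N\bar h\geq b$. Therefore $w^{1/4}E(\bar h-h)$ is nondecreasing. It vanishes at $w=0$, so $h\leq\bar h$.
\end{proof}

We define $F$ on $(0,\infty)$ by $F(1)=0$ and
\begin{equation}\label{F}
F'(g)=h(1-g)\quad\text{for }0<g\leq1,\qquad F'(g)=1\quad\text{for }g\geq1.
\end{equation}
Then $F$ is strictly increasing and concave, and $F'$ is locally Lipschitz. For $0<g<P$, set
\[
A_P(g)=\frac{F'(g)}{2\sqrt{P-g}}-\sqrt{P-g}\,F''(g)>0,\qquad \Gamma(g)=2b\big(1+gF'(g)\big)>0.
\]
With $w=1-G$ we have $G'^2=4\sqrt w\,J$. Thus the differential equation in \eqref{heq} says exactly that
\begin{equation}\label{calib}
A_1(G)\,G'^2=\Gamma(G).
\end{equation}

\subsection{The Inequality at a Contact Point}

Let $P\geq1$ and $\psi_0>0$. Call $\gamma\in C^1[0,\psi_0]\cap C^2(0,\psi_0]$ \emph{admissible for $P$} if $\gamma(0)=P$, $0<\gamma<P$ on $(0,\psi_0]$, and $\sqrt{P-\gamma}\,\gamma''$ is bounded. For such $\gamma$, put
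\[
I_P[\gamma]=\int_0^{\psi_0}F'(\gamma)\Big(\sqrt{P-\gamma}\,\gamma''+\psi\gamma'+2b\gamma\Big)d\psi.
\]
The profile $G$ is admissible for $P=1$, and $I_1[G]=0$ by \eqref{Geq}. The following proposition is the heart of the paper.

\begin{proposition}\label{key}
Let $P>1$, and let $\gamma$ be admissible for $P$. Suppose that
\[
\int_0^{\psi_0}F(\gamma)\,d\psi=\int_0^{\psi_0}F(G)\,d\psi,\qquad \gamma(\psi_0)=G(\psi_0),\qquad \gamma'(\psi_0)\geq G'(\psi_0).
\]
Then $I_P[\gamma]>0$.
\end{proposition}

\begin{proof}
Write $g_0=G(\psi_0)$, $w_0=1-g_0>0$ and $\varepsilon=P-1>0$. We integrate by parts. There is no boundary term at the wall, since $\sqrt{P-\gamma}$ vanishes there. We obtain
\begin{align*}
I_P[\gamma]={}&h(w_0)\sqrt{w_0+\varepsilon}\;\gamma'(\psi_0)+\int_0^{\psi_0}\big(A_P(\gamma)\gamma'^2+\Gamma(\gamma)\big)d\psi\\
&+\psi_0F(g_0)-\int_0^{\psi_0}F(\gamma)\,d\psi-2b\psi_0.
\end{align*}
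The same formula holds for $I_1[G]$ with $\varepsilon=0$, and by assumption the second line is the same in both cases.

Since $\gamma$ takes every value between $g_0$ and $P$,
\[
\int_0^{\psi_0}\big(A_P(\gamma)\gamma'^2+\Gamma(\gamma)\big)d\psi\geq2\int_0^{\psi_0}\sqrt{A_P\Gamma}(\gamma)\,|\gamma'|\,d\psi\geq2\int_{g_0}^P\sqrt{A_P\Gamma}\,dg.
\]
For $G$ and $P=1$ both inequalities are equalities, by \eqref{calib} and monotonicity. Subtracting $I_1[G]=0$, we get
\begin{equation}\label{T}
I_P[\gamma]\geq2\int_{g_0}^P\sqrt{A_P\Gamma}\,dg-2\int_{g_0}^1\sqrt{A_1\Gamma}\,dg-h(w_0)|G'(\psi_0)|\big(\sqrt{w_0+\varepsilon}-\sqrt{w_0}\big).
\end{equation}

For $1<g<P$, the definition \eqref{F} gives
\begin{equation}\label{T1}
\sqrt{A_P\Gamma}=\sqrt{b(1+g)}\,(P-g)^{-1/4}\geq\sqrt{2b}\,(P-g)^{-1/4}.
\end{equation}
For $g_0<g<1$, put $w=1-g$. Then
\[
A_P=\frac{h}{2\sqrt{w+\varepsilon}}+\sqrt{w+\varepsilon}\;h',\qquad A_1=\frac{h}{2\sqrt w}+\sqrt w\,h'.
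\]
Since $h'\geq0$, the Cauchy--Schwarz inequality gives
\[
\sqrt{A_PA_1}\geq\frac{h}{2w^{1/4}(w+\varepsilon)^{1/4}}+\sqrt w\,h'.
\]
By \eqref{calib}, $\sqrt\Gamma=2w^{1/4}\sqrt{JA_1}$. Using $h\sqrt J\leq\sqrt{2b}$, we deduce
\begin{equation}\label{T2}
\sqrt{A_P\Gamma}-\sqrt{A_1\Gamma}\geq h\sqrt J\,\big((w+\varepsilon)^{-1/4}-w^{-1/4}\big)\geq\sqrt{2b}\,\big((P-g)^{-1/4}-(1-g)^{-1/4}\big).
\end{equation}
Finally, $h(w_0)|G'(\psi_0)|=2w_0^{1/4}h(w_0)\sqrt{J(w_0)}\leq2\sqrt{2b}\,w_0^{1/4}$. Combining this with \eqref{T}--\eqref{T2} yields
\[
\frac{I_P[\gamma]}{2\sqrt{2b}}\geq\frac43\big((w_0+\varepsilon)^{3/4}-w_0^{3/4}\big)-w_0^{1/4}\big(\sqrt{w_0+\varepsilon}-\sqrt{w_0}\big).
\]
By the convexity of $t\mapsto t^{3/2}$, the first term on the right is at least twice the term that is subtracted. Hence $I_P[\gamma]>0$.
\end{proof}

\subsection{The Deceleration Law}

\begin{proof}[Proof of Theorem \ref{extremal}]
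We use the variables \eqref{mvm} with $V$ and $\delta$ from \eqref{V}. Equation \eqref{head} is unchanged if the same constant is added to $\Theta$ and to $U^2$. So, for $c>0$, the functions
\[
g=\frac{\Theta+c}{V^2},\qquad P=\frac{U^2+c}{V^2}
\]
satisfy \eqref{geq} with $\beta=-b$, as well as \eqref{att}. By Lemma \ref{erfc}, $g\geq c/V_0^2$. By \eqref{thick}, $g(0,\cdot)>G$. Define
\[
M(\xi,\psi)=\int_0^\psi\big(F(g(\xi,\psi'))-F(G(\psi'))\big)\,d\psi'.
\]

We first observe that
\begin{equation}\label{wall}
M(\xi,\psi)\geq0\ \text{ for all small }\psi\quad\Longrightarrow\quad P(\xi)>1.
\end{equation}
Indeed, if $P(\xi)\leq1$, then $g(\xi,0)\leq G(0)$ and $g_\psi(\xi,0)<0=G'(0)$. Hence $g<G$ and $M<0$ for small $\psi>0$.

The quotient $M/\psi$ extends continuously to $\psi=0$, with value $F(P(\xi))-F(1)$. It is positive at $\xi=0$. Since $G\to0$ while $g\geq c/V_0^2$, we have $M\to\infty$ as $\psi\to\infty$, uniformly on compact intervals of $\xi$.

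Suppose that $M/\psi$ does not stay positive. Then there is a first $\xi_0>0$ at which it vanishes, say at $\psi_0\in[0,\infty)$. We have $M(\xi_0,\cdot)\geq0$, so $P(\xi_0)>1$ by \eqref{wall}. In particular $\psi_0>0$. At the point $(\xi_0,\psi_0)$,
\[
M=0,\qquad M_\psi=0,\qquad M_{\psi\psi}\geq0,\qquad M_\xi\leq0.
\]
The first three relations are the hypotheses of Proposition \ref{key} for $\gamma=g(\xi_0,\cdot)$. By \eqref{geq},
\[
M_\xi(\xi_0,\psi_0)=I_{P(\xi_0)}[\gamma]>0,
\]
a contradiction. Hence $M\geq0$ everywhere.

Now fix $\xi$ and let $c\to0$. Since $\Theta>0$ on the wall, the inequality $M\geq0$ passes to the limit for small $\psi$. The implication \eqref{wall} also holds for $c=0$, and it gives $U^2/V^2>1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{law}]
Let $U_0=\min_{[0,\ell]}U$ and $\delta_0^2=U_0\ell/4$. Lemma \ref{erfc}, the bound $\operatorname{erfc}(s)\gtrsim e^{-2s^2}$ and the bound $G(\psi)\lesssim e^{-\psi^2/4}$ give
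\[
\Theta(\ell,Y)\gtrsim U_0^2\exp\Big(-\frac{Y^2}{U_0\ell}\Big)\gtrsim U_0^2\,G(Y/\delta_0),
\]
with absolute constants. Thus \eqref{thick} holds at $x=\ell$ with $V_0=c_*U_0$, for an absolute constant $c_*>0$. We may assume that $4(2+b)c_*\leq1$. Theorem \ref{extremal}, applied on $[\ell,X)$, yields
\[
U(x)>c_*U_0\Big(1+4(2+b)c_*\frac{x-\ell}{\ell}\Big)^{m_*}\geq c_*U_0\Big(\frac x\ell\Big)^{m_*}.
\]
If $\liminf_{x\to\infty}x^{-m_*}U(x)=0$, this inequality with $\ell=1$ fails at some $x_1\geq1$ that depends only on $U$. Then $X\leq x_1$.
\end{proof}

\section{Proof of Theorem \ref{threshold}}

For $m<m_*$, Theorem \ref{law} excludes global attached solutions. For $m\geq0$, Theorem \ref{oleinik} provides them. Let $m_*\leq m<0$, and use \eqref{mvm} with $V=U$. Then $\beta\geq\beta_*$, and \eqref{thin} says that $g(0,\psi)<G_*(\psi)$ for $\psi>0$. Regular data with this property were described in Example \ref{example}; the construction there applies to each such $m$.

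Choose $\psi_1>0$ such that $G_*''<0$ on $(0,\psi_1)$. Let $\chi\in C^2[0,\infty)$ be positive on $(0,\psi_1)$ and zero on $[\psi_1,\infty)$, with $\chi=\psi$ near $0$ and $\chi=(\psi_1-\psi)^3$ just to the left of $\psi_1$. Consider
\[
H=G_*-\sigma\chi,\qquad \sigma=\sigma_0e^{-K\xi},\qquad 0<\sigma_0\leq1.
\]
By \eqref{Geq},
\begin{align*}
\mathcal N(H)={}&2(\beta-\beta_*)G_*-\big(\sqrt{1-H}-\sqrt{1-G_*}\big)G_*''\\
&+\sigma\big[(K-2\beta)\chi+\sqrt{1-H}\,\chi''+\psi\chi'\big].
\end{align*}
The first two terms are nonnegative. The bracket is nonnegative near $\psi=0$, where $\chi''=0$, and near $\psi_1$, where the term with $\chi''$ dominates the term with $\chi'$. On the remaining compact part of $(0,\psi_1)$, it is nonnegative if $K$ is large, independently of $\sigma_0$. Hence $\mathcal N(H)\geq0$.

Since $g_\psi(0,0)<0=G_*'(0)$, we have $g(0,\cdot)\leq H(0,\cdot)$ for small $\sigma_0$. By Lemma \ref{comp}, $g\leq H$ as long as the solution is attached. Therefore
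\[
g_\psi(\xi,0)\leq-\sigma_0e^{-K\xi}.
\]
The wall shear thus has a positive lower bound on every bounded interval of existence. By Lemma \ref{cont}, the solution is attached on $[0,\infty)$. \qed

\section{Proof of Theorem \ref{rate}}

We use \eqref{mvm} with $V=U$, so that $\xi=\frac{m+1}2\ln(1+x)$. Write $G=G_\beta$ and $\bar u=\sqrt{1-G}$. By Lemma \ref{erfc}, $0\leq g\leq1$. The assumption on $u_0$ gives $g(0,\psi)\lesssim(1+\psi)^{-k_0}$. Fix $k$ with
\[
\max\{1,\lambda-2\beta\}<k<k_0.
\]
By Proposition \ref{eigen}, $\lambda>1$, so $k+2\beta>1$.

\subsection{Global Attraction}

\begin{lemma}\label{rough}
For large $\xi$, we have $|g-G|\lesssim e^{-\xi/2}(1+\psi)^{-k}$.
\end{lemma}

\begin{proof}
Choose $R\geq1$ so large that $G\leq\frac12$ and $G''>0$ on $[R,\infty)$, and $2k(k+1)/R^2\leq\frac14$. Let $0\leq\theta\leq1$ be smooth, with $\theta=0$ on $[0,R]$ and $\theta(\zeta)=\zeta^{-k}$ for $\zeta\geq R+1$. Let $a=a_0e^{-\xi/2}$ with $0<a_0\leq\frac14$, and let $s(\xi)>0$ solve $s'+s=Ka$ with $s(0)=s_0\geq1$. Then $s\lesssim e^{-\xi/2}$. Define
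\[
H_\pm=(G\pm a\theta)(\zeta),\qquad \zeta=\psi\mp s(\xi),
\]
on $\{\psi>s(\xi)\}$ for $H_+$, and on $\{\psi>0\}$ for $H_-$. Evaluating all profiles at $\zeta$, we obtain from \eqref{Geq}
\[
\pm\mathcal N(H_\pm)=Ka\big(|G'|\mp a\theta'\big)+aT\pm\big(\bar u-\sqrt{1-H_\pm}\big)G'',
\]
where
\[
T=(2\beta-\tfrac12)\theta-\zeta\theta'-\sqrt{1-H_\pm}\;\theta''.
\]
The last term in $\pm\mathcal N(H_\pm)$ is nonnegative, because $G''>0$ on the support of $\theta$. For $\zeta\geq R+1$ we have $T\geq\theta/4$ and $|\theta'|\leq k\theta$. On $[R,R+1]$, $T$ is bounded independently of $K$, $a_0$ and $s_0$. We choose $K$ so that $K|G'|\geq1+|T|$ on $[R,R+1]$, and then we choose $a_0$ small. This gives $\pm\mathcal N(H_\pm)\geq0$.

On the left boundaries of the two domains, $H_+=1\geq g$ and $H_-\leq1=g$, respectively. At $\xi=0$, take $s_0$ large. Then $H_-\leq0\leq g$. Also, for $\zeta\geq0$,
\[
g(0,\zeta+s_0)\leq Cs_0^{k-k_0}(1+\zeta)^{-k}\leq(G+a_0\theta)(\zeta).
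\]
Lemma \ref{comp} gives $H_-\leq g\leq H_+$ on the respective domains. For $\psi\leq s(\xi)$ we simply use $g\leq1\leq G+Cs$. The estimate follows.
\end{proof}

Lemma \ref{rough} does not yet prevent the wall shear from tending to zero. The next lemma does.

\begin{lemma}\label{lip}
As $\xi\to\infty$, we have $\sup_{\psi>0}\psi^{-1}(1+\psi)^{k+1}|g-G|\to0$.
\end{lemma}

\begin{proof}
Let $\alpha=-G'(0)>0$ and $0<\varepsilon<\alpha/2$. Take $\psi_1\leq1$ so small that $(2\psi_1)^{1/3}\leq\varepsilon/4$, and $|1-G-\alpha\psi|\leq\varepsilon\psi/4$ on $[0,\psi_1]$. For $\xi_1-1\leq\xi\leq\xi_1$, put
\[
s=\tfrac12\psi_1(\xi_1-\xi),\qquad \zeta=\psi\mp s,\qquad H_\pm=1-(\alpha\mp\varepsilon)\zeta\mp\zeta^{4/3}.
\]
We consider $H_+$ on $\{s<\psi<\psi_1\}$ and $H_-$ on $\{0<\psi<\psi_1\}$. Then
\[
\mp\sqrt{1-H_\pm}\;\partial_\psi^2H_\pm\gtrsim\zeta^{-1/6},
\]
while the other terms of $\mathcal N(H_\pm)$ are bounded independently of $\psi_1$. After reducing $\psi_1$, we have $\pm\mathcal N(H_\pm)\geq0$.

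The choice of $\psi_1$ also gives $\pm(H_\pm-G)\geq\frac12(\varepsilon\psi+\alpha s)$. On the lines $\xi=\xi_1-1$ and $\psi=\psi_1$, this is at least a positive constant independent of $\xi_1$. By Lemma \ref{rough}, $\pm(H_\pm-g)\geq0$ on these lines when $\xi_1$ is large. On the left boundaries, again $H_+=1\geq g$ and $H_-\leq1=g$. Lemma \ref{comp}, evaluated at $\xi=\xi_1$, yields
\[
|g(\xi_1,\psi)-G(\psi)|\leq2\varepsilon\psi\qquad\text{for }0\leq\psi\leq\psi_1.
\]
For $\psi\geq\psi_1$ we use Lemma \ref{rough}.
\end{proof}

\subsection{Sharp Decay Estimates of $g$}

The linearization of $\mathcal N$ at $G$ is $\partial_\xi+\mathcal L$, where
\begin{equation}\label{L}
\mathcal Lv=-\bar u\,v''-\psi v'+\Big(2\beta+\frac{G''}{2\bar u}\Big)v.
\end{equation}
Let $\Phi$ be the positive eigenfunction of Proposition \ref{eigen}, so that $\mathcal L\Phi=\lambda\Phi$. Fix $\lambda'$ with $\lambda<\lambda'<\min\{2\lambda,k+2\beta\}$.

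Let $\Psi$ be smooth and positive on $(0,\infty)$, with $\Psi=\psi-K_1\psi^{3/2}$ near $0$ and $\Psi=\psi^{-k}$ for large $\psi$. Then $\Psi\sim\psi(1+\psi)^{-k-1}$ and $\Phi\lesssim\Psi$. As $\psi\to0$, we have $-\bar u\Psi''\to\frac34K_1\sqrt{-G'(0)}$, and the other terms of $(\mathcal L-\lambda')\Psi$ have limits independent of $K_1$. As $\psi\to\infty$,
\[
(\mathcal L-\lambda')\Psi=\big(k+2\beta-\lambda'+o(1)\big)\psi^{-k}.
\]
So, if $K_1$ is large, there are $c_1,C_1>0$ such that
\begin{equation}\label{Psi}
(\mathcal L-\lambda')\Psi\geq c_1(1+\psi)^{-k}-C_1\Phi\qquad\text{on }(0,\infty).
\end{equation}

\begin{proposition}\label{sharp}
There are $c_2,C_2>0$ with the following property. Let $A\in\mathbb R$ and $a_0>0$ satisfy $|A|+a_0\leq c_2$ and $(|A|+a_0)^2\leq c_2a_0$. If
\[
|g(\xi_0,\cdot)-G-A\Phi|\leq a_0\Psi,
\]
then, for $t=\xi-\xi_0\geq0$ and as long as the solution is attached,
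\[
|g-G-Ae^{-\lambda t}\Phi|\leq C_2a_0e^{-\lambda t}\Psi.
\]
\end{proposition}

\begin{proof}
Define
\[
B_\pm=e^{-\lambda t}\Big(A\pm C_1a_0\frac{1-e^{-(\lambda'-\lambda)t}}{\lambda'-\lambda}\Big)\Phi\pm a_0e^{-\lambda't}\Psi.
\]
By \eqref{Psi},
\[
\pm(\partial_\xi+\mathcal L)B_\pm\geq c_1a_0e^{-\lambda't}(1+\psi)^{-k}.
\]
Put $\sigma=(|A|+a_0)e^{-\lambda t}$. Then $|B_\pm|\lesssim\sigma\Psi$ and $|\partial_\psi^2B_\pm|\lesssim\sigma(1+\psi^{-1/2})$. For small $c_2$ we have $|B_\pm|\leq\bar u^2/2$. Since $\bar uG''$ is bounded, Taylor's formula gives
\[
\big|\mathcal N(G+B_\pm)-(\partial_\xi+\mathcal L)B_\pm\big|\lesssim\frac{|B_\pm|\,|\partial_\psi^2B_\pm|}{\bar u}+\frac{B_\pm^2|G''|}{\bar u^3}\lesssim\sigma^2(1+\psi)^{-k}.
\]
We have $\sigma^2\leq c_2a_0e^{-\lambda't}$, because $\lambda'<2\lambda$. Hence $\pm\mathcal N(G+B_\pm)\geq0$ if $c_2$ is small. Lemma \ref{comp} gives $G+B_-\leq g\leq G+B_+$, which implies the claim.
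\end{proof}

\subsection{Sharp Decay Estimates of $u$}

\begin{proof}[Proof of Theorem \ref{rate}]
By Lemma \ref{lip}, Proposition \ref{sharp} applies with $A=0$, $a_0=c_2$ and a large $\xi_0$. Together with \eqref{att} and Lemma \ref{rough}, it gives
\begin{equation}\label{final}
|g-G|\lesssim e^{-\lambda\xi}\Psi\qquad\text{for }\xi\geq\xi_0.
\end{equation}
Since $\delta u_y(x,0)/U^2=-\frac12g_\psi(\xi,0)$ and $f_\beta''(0)=-\frac12G'(0)$, this bounds the second term in \eqref{rateineq}.

For the first term we must compare the velocities at the same $y$. The point with coordinate $\psi$ has
\[
\eta=\int_0^\psi\frac{d\psi'}{\sqrt{1-g}},\qquad\text{while}\qquad \bar\eta:=f_\beta^{-1}(\psi)=\int_0^\psi\frac{d\psi'}{\bar u}.
\]
The function $\Psi/\bar u^3$ is integrable because $k>1$. So \eqref{final} gives $|\eta-\bar\eta|\lesssim e^{-\lambda\xi}$ for large $\xi$, and
\[
\Big|\frac uU-f_\beta'(\eta)\Big|\leq\big|\sqrt{1-g}-\bar u\big|+\|f_\beta''\|_{L^\infty}|\eta-\bar\eta|\lesssim e^{-\lambda\xi}.
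\]
On bounded intervals of $x$ both terms in \eqref{rateineq} are bounded. As $e^{-\lambda\xi}=(1+x)^{-(m+1)\lambda/2}$, this proves \eqref{rateineq}.

It remains to prove optimality. Fix $\varepsilon>0$ with $C_2\varepsilon\Psi\leq\Phi/2$ on $[0,1]$. Since $\Phi/\Psi\to0$ at infinity, there is a compactly supported truncation $\tilde\Phi$ of $\Phi$ with $|\tilde\Phi-\Phi|\leq\varepsilon\Psi/2$. For small $A>0$, the function $G+A\tilde\Phi$ is positive and has negative derivative on $[0,\infty)$. We modify it in a sufficiently small neighborhood of $\psi=0$, keeping its slope at $0$, so that it comes from a regular datum $u_0$. This produces a datum with
\[
|g(0,\cdot)-G-A\Phi|\leq\varepsilon A\Psi.
\]

For small $A$, Proposition \ref{sharp} applies with $\xi_0=0$ and $a_0=\varepsilon A$. It keeps $g_\psi(\xi,0)$ close to $G'(0)$, so the solution is attached on $[0,\infty)$ by Lemma \ref{cont}. It also gives
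\[
g-G\geq\tfrac12Ae^{-\lambda\xi}\Phi\qquad\text{for }0\leq\psi\leq1.
\]
Since $\Phi'(0)>0$, the second term in \eqref{rateineq} is $\gtrsim e^{-\lambda\xi}$. At $\psi=1$ we have $\eta\geq\bar\eta$, so
\[
f_\beta'(\eta)-\frac uU\geq\bar u-\sqrt{1-g}\gtrsim e^{-\lambda\xi}.
\]
This is the lower bound for the first term.
\end{proof}

\appendix

\section{The Principal Eigenvalue of $\mathcal L$}\label{app}

Let $\beta>\beta_*$, and let $\mathcal L$ be the operator \eqref{L}.

\begin{proposition}\label{eigen}
The number $\lambda$ in \eqref{lambda} satisfies $\lambda>1$, and $\lambda=2$ when $\beta=0$. There is a function $\Phi\in C^1[0,\infty)\cap C^\infty(0,\infty)$, positive on $(0,\infty)$, with
\[
\mathcal L\Phi=\lambda\Phi,\qquad \Phi(0)=0<\Phi'(0).
\]
Moreover, $\Phi''=O(\psi^{-1/2})$ near $0$, and $\Phi,\Phi',\Phi''$ decay faster than any power at infinity.
\end{proposition}

\begin{proof}
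\textbf{Step 1: Reduction.} Differentiating \eqref{Geq} gives $\mathcal LG'=G'$. As a function of $\psi$, the weight in \eqref{lambda} is
\[
p=\frac14G'^2\exp\Big(\int_0^\psi\frac{s}{\bar u(s)}\,ds\Big).
\]
It is continuous and positive on $[0,\infty)$, and a direct computation shows that
\[
(\mathcal L-1)\big(|G'|\chi\big)=-|G'|\,\frac{\bar u}{p}\,(p\chi')'.
\]
Since $d\psi=\bar u\,d\eta$, the number $\lambda-1$ is the infimum of
\[
\int_0^\infty p\chi'^2\,d\psi\Big/\int_0^\infty\frac{p}{\bar u}\,\chi^2\,d\psi
\]
over the completion $\mathcal H$ of $C_c^\infty(0,\infty)$ in the norm $\|\sqrt p\,\chi'\|_{L^2}$.

\textbf{Step 2: Existence of a minimizer.} By \eqref{Geq},
\[
\frac{p'}{p}=\frac{-\psi+4\beta G/G'}{\bar u}.
\]
Hence $-p'\geq\psi p/2$ for $\psi\geq R$, if $R$ is large. For $\chi\in C_c^\infty(0,\infty)$, integration by parts gives
\[
\frac12\int_R^\infty\psi p\chi^2\,d\psi\leq p(R)\chi(R)^2+2\int_R^\infty p|\chi\chi'|\,d\psi.
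\]
Therefore $\int_R^\infty\psi p\chi^2\,d\psi\lesssim\|\chi\|_{\mathcal H}^2$. On $[0,R]$, bounded subsets of $\mathcal H$ are precompact in the uniform norm, and $1/\bar u$ is integrable. Thus $\mathcal H$ embeds compactly into $L^2(p\,d\psi/\bar u)$. The infimum is positive, and it is attained by some $\chi\geq0$.

\textbf{Step 3: Properties of the minimizer.} Testing the Euler--Lagrange equation with the function $s\mapsto\min\{s,\psi\}$, which belongs to $\mathcal H$, and differentiating in $\psi$, we get
\begin{equation}\label{EL}
p(\psi)\chi'(\psi)=(\lambda-1)\int_\psi^\infty\frac{p\chi}{\bar u}\,ds.
\end{equation}
Hence $\chi\in C^1[0,\infty)$ and $\chi'>0$. For $\psi\geq R$, the monotonicity of $p$ gives $p\chi^2\leq2\int_\psi^\infty p|\chi\chi'|\lesssim1$. Also $\int_\psi^\infty p\lesssim p(\psi)$, so \eqref{EL} and the Cauchy--Schwarz inequality give $\chi'\lesssim p^{-1/2}$.

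Set $\Phi=|G'|\chi$. Then $\mathcal L\Phi=\lambda\Phi$. Since $G''=O(\psi^{-1/2})$ near $0$, we have $\Phi\in C^1[0,\infty)$ and $\Phi'(0)=|G'(0)|\chi'(0)>0$. Since $|G'|p^{-1/2}\leq2e^{-\psi^2/4}$, both $\Phi$ and $\Phi'$ have Gaussian decay. The bounds on $\Phi''$ follow from the equation.

\textbf{Step 4: The Blasius case.} If $\beta=0$, then $-p'=\psi p/\bar u$. Testing the Euler--Lagrange equation with $\psi\in\mathcal H$, we obtain
\[
(\lambda-1)\int_0^\infty\frac{p\chi\psi}{\bar u}\,d\psi=\int_0^\infty p\chi'\,d\psi=\int_0^\infty\frac{p\chi\psi}{\bar u}\,d\psi.
\]
Hence $\lambda=2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CL} K. K. Chen and P. A. Libby, \emph{Boundary layers with small departures from the Falkner--Skan profile}, J. Fluid Mech., 33 (1968), pp. 273--282.

\bibitem{DM} A.-L. Dalibard and N. Masmoudi, \emph{Separation for the stationary Prandtl equation}, Publ. Math. Inst. Hautes \'Etudes Sci., 130 (2019), pp. 187--297.

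\bibitem{DGIM} K. G. Duong, T.-E. Ghoul, S. Iyer and Y. Maekawa, \emph{Boundary-layer separation beyond the square-root law}, arXiv:2610.01689.

\bibitem{FS} V. M. Falkner and S. W. Skan, \emph{Some approximate solutions of the boundary layer equations}, Phil. Mag., 12 (1931), pp. 865--896.

\bibitem{GZ} C. Gao and C. Zhao, \emph{Sharp asymptotic behavior of the steady pressure-free Prandtl system}, arXiv preprint, 2025.

\bibitem{Har} P. Hartman, \emph{Ordinary Differential Equations}, Wiley, New York, 1964.

\bibitem{Ha} D. R. Hartree, \emph{On an equation occurring in Falkner and Skan's approximate treatment of the equations of the boundary layer}, Proc. Cambridge Philos. Soc., 33 (1937), pp. 223--239.

\bibitem{Has} S. P. Hastings, \emph{An existence theorem for a class of nonlinear boundary value problems including that of Falkner and Skan}, J. Differential Equations, 9 (1971), pp. 580--590.

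\bibitem{IK} R. Iglisch and F. Kemnitz, \emph{\"Uber die in der Grenzschichttheorie auftretende Differentialgleichung $f'''+ff''+\beta(1-f'^2)=0$ f\"ur $\beta<0$ bei gewissen Absauge- und Ausblasegesetzen}, in 50 Jahre Grenzschichtforschung, Vieweg, Braunschweig, 1955.

\bibitem{I1} S. Iyer, \emph{On global-in-$x$ stability of Blasius profiles}, Arch. Ration. Mech. Anal., 237 (2020), pp. 951--998.

\bibitem{I2} S. Iyer, \emph{Stability of the favorable Falkner--Skan profiles for the stationary Prandtl equations}, arXiv:2403.07791.

\bibitem{JLY} H. Jia, Z. Lei and C. Yuan, \emph{Sharp asymptotic stability of Blasius profile in the steady Prandtl equation}, arXiv preprint, 2024.

\bibitem{LW} Y. Li and Y. Wang, \emph{Asymptotic stability of steady Prandtl equations with suction}, arXiv:2609.25702.

\bibitem{MS} S. Matsui and T. Shirota, \emph{On separation points of solutions to Prandtl boundary layer problem}, Hokkaido Math. J., 13 (1984), pp. 92--108.

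\bibitem{OS} O. A. Oleinik and V. N. Samokhin, \emph{Mathematical Models in Boundary Layer Theory}, Chapman \& Hall/CRC, Boca Raton, 1999.

\bibitem{Pe} L. A. Peletier, \emph{On the asymptotic behavior of velocity profiles in laminar boundary layers}, Arch. Ration. Mech. Anal., 45 (1972), pp. 110--119.

\bibitem{Pr} L. Prandtl, \emph{The mechanics of viscous fluids}, in Aerodynamic Theory, Vol. III, W. F. Durand, ed., Springer, Berlin, 1935.

\bibitem{Sch} H. Schlichting, \emph{Boundary-Layer Theory}, 7th ed., McGraw-Hill, New York, 1979.

\bibitem{Se} J. Serrin, \emph{Asymptotic behaviour of velocity profiles in the Prandtl boundary layer theory}, Proc. Roy. Soc. London Ser. A, 299 (1967), pp. 491--507.

\bibitem{SWZ} W. Shen, Y. Wang and Z. Zhang, \emph{Boundary layer separation and local behavior for the steady Prandtl equation}, Adv. Math., 389 (2021), 107896; arXiv:1904.08055.

\bibitem{Sm} A. M. O. Smith, \emph{High-lift aerodynamics}, J. Aircraft, 12 (1975), pp. 501--530.

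\bibitem{St} B. S. Stratford, \emph{An experimental flow with zero skin friction throughout its region of pressure rise}, J. Fluid Mech., 5 (1959), pp. 17--35.

\bibitem{Ta} G. Talenti, \emph{Elliptic equations and rearrangements}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4), 3 (1976), pp. 697--718.

\bibitem{Va} J. L. V\'azquez, \emph{Symmetrization and mass comparison for degenerate nonlinear parabolic and related elliptic equations}, Adv. Nonlinear Stud., 5 (2005), pp. 87--131.

\bibitem{WZ} Y. Wang and Z. Zhang, \emph{Asymptotic behavior of the steady Prandtl equation}, Math. Ann., 387 (2023); arXiv:2109.02848.

\end{thebibliography}

\end{document}
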